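# Coexisting attractors, maximal hyperchaos, and bounded entropy in the generalized Rössler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Rössler system couples a linear chain of $N-1$ variables to one nonlinear trigger. Meyer, Bünner, Kittel, and Parisi inferred its behavior for arbitrary odd $N$ from simulations. We treat arbitrary odd $N$ analytically. For weak coupling we count the stable single-mode cycles. Their number is the predicted $(N-1)/2$ if $3\nmid N$, but it is one if $3\mid N$ and $5\nmid N$, and zero if $15\mid N$. For every odd $N\ge5$ and an open set of parameters, we construct a horseshoe with the maximal number $N-2$ of positive Lyapunov exponents. The rescaled spectra of suitable horseshoes converge to an explicit function as $N\to\infty$. Finally, for arbitrary positive parameters, we bound the entropy of every compact invariant set independently of $N$.

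## I. INTRODUCTION

Chaotic motion of a dissipative flow in $N$ dimensions has at most $N-2$ positive Lyapunov exponents. The Rössler system [1] is the standard example for $N=3$, and motion with several positive exponents is called hyperchaotic [2]. Can a single nonlinear term produce the maximal number in arbitrarily high dimension? If so, does the entropy grow with the dimension?

Baier and Sahle [3] proposed the generalized Rössler system (GRS) as a model for such questions. Meyer, Bünner, Kittel, and Parisi [4] decomposed its linear part into $(N-1)/2$ oscillators. For $N=5$ and $7$ they found one attractor per oscillator, and they predicted the same for all odd $N$. Their simulations up to $N=61$ also indicated a linearly growing number of positive exponents, a Lyapunov dimension above $N-1$, a limiting shape of the rescaled spectrum, and a saturating entropy.

To our knowledge, none of these statements has been proved for general $N$. The competitive-mode analysis of the GRS in [5] is a diagnostic and does not establish chaos. Computer-assisted proofs give symbolic dynamics [6] and SRB measures [7] for $N=3$, and a hyperchaotic invariant set for Rössler's different four-dimensional model [8].

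Section II fixes the notation, and Section III treats the linear chain. In Section IV we show that the predicted scheme of attractors depends on the arithmetic of $N$, with a first failure at $N=9$ (Theorem 1). We then prove maximal hyperchaos in every odd dimension $N\ge5$ (Theorem 2). Section V gives the scaling function (Theorem 3) and the entropy bound (Theorem 4). Theorems 1 and 4 apply to attractors. Theorems 2 and 3 concern chaotic saddles, with trigger parameters that depend on $N$.

## II. GENERAL PROPERTIES OF THE SYSTEM

Write $N=n+1=2m+1$. The GRS is
$$\dot x=Ax-x_Ne_n,\qquad \dot x_N=\varepsilon+bx_N(x_n-d),\qquad x\in\mathbb R^n .$$
Here $A=J+ae_1e_1^T$, and the only nonzero entries of $J$ are $J_{l+1,l}=1$ and $J_{l,l+1}=-1$. All four parameters are positive. With $u=x/d$, $z=x_N/d$, $y=u_n$, $c=bd$, and $\beta=\varepsilon/d$, the system becomes
$$\dot u=Au-ze_n,\qquad \dot z=\beta+cz(y-1).\tag{1}$$
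The simulations in [4] have $c=8$ and $\beta=0.05$.

By a *measure* we mean an ergodic invariant probability measure with compact support. Its averages are written $\langle\cdot\rangle$ and its exponents $\lambda_1\ge\dots\ge\lambda_N$. Equation (1) gives
$$\tfrac{d}{dt}\big(\tfrac12|u|^2+z/c\big)=au_1^2+\beta/c-z,$$
$$\tfrac d{dt}\sum_{l\text{ even}}u_l=u_1-z,\qquad \tfrac d{dt}\sum_{l\text{ odd}}u_l=au_1-y .$$
Hence $\langle z\rangle=\langle u_1\rangle=a\langle u_1^2\rangle+\beta/c$. Since $\langle u_1\rangle^2\le\langle u_1^2\rangle$,
$$0<\langle z\rangle\le1/a,\qquad\langle u_1^2\rangle\le1/a^2,\qquad\langle y\rangle=a\langle z\rangle .\tag2$$
Averaging the divergence gives
$$\sum_i\lambda_i=a+c(\langle y\rangle-1).\tag3$$
The half space $z>0$ is forward invariant, so it has full measure by (2). Integrating $\dot z\ge\beta-cz\max|y-1|$ from $t=-\infty$ shows that $z$ is bounded away from zero on the support.

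## III. THE MODE PICTURE

### A. Eigenvalues of the linear subsystem

The matrix $J$ has eigenvalues $\pm i\omega_j$. Its unit eigenvectors have components $\sqrt{2/N}\,(\mp i)^l\sin(lj\pi/N)$. The first and last components have the same squared modulus $\gamma_j$, and
$$\omega_j=2\cos\frac{j\pi}N,\qquad\gamma_j=\frac2N\sin^2\frac{j\pi}N,\qquad j=1,\dots,m .$$

**Lemma 1.** For $0<a<1$, the spectrum of $A$ consists of $m$ simple nonreal pairs, with real parts $r_1>\dots>r_m>0$. For fixed $a$, we have $Nr_j=F_a(2j/N)+O(1/N)$ uniformly in $j$, where
$$F_a(x)=\cos\frac{\pi x}2\,\operatorname{artanh}\Big(\frac{2a}{1+a^2}\cos\frac{\pi x}2\Big).\tag4$$

*Proof.* Put $s=q^{-1}-q$, $q=e^{-\rho-ik}$, and $M=2N-1$. The sequence $v_l=q^{l-N}-(-1/q)^{l-N}$ satisfies $sv_l=v_{l-1}-v_{l+1}$ and $v_N=0$. For $\rho>0$ it is an eigenvector if $v_0=av_1$, that is, if $q^M(q+a)=aq-1$. The modulus of this equation is equivalent to
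$$2a\cos k=(1+a^2)\tanh(M\rho)\cosh\rho+(1-a^2)\sinh\rho .\tag5$$
This defines a strictly decreasing function $\rho(k)$ on $[0,\pi/2]$, with $\rho(\pi/2)=0$. The argument requires that
$$\Theta(k)=Mk-\arg(q+a)+\arg(1-aq)$$
be an odd multiple of $\pi$. We have $\Theta(0)=0$, $\Theta(\pi/2)=N\pi$, and $|\Theta-Mk|<\pi$. So there are $k_1<\dots<k_m$ in $(0,\pi/2)$ with $\Theta(k_j)=(2j-1)\pi$, and $k_j=\pi j/N+O(1/N)$.

The eigenvalues $s_j=2\sinh(\rho(k_j)+ik_j)$ and their conjugates exhaust the spectrum. Their real parts $r_j=2\sinh\rho(k_j)\cos k_j$ decrease strictly. Finally, (5) gives $M\rho=\operatorname{artanh}[2a\cos k/(1+a^2)]+O(1/N)$. ∎

### B. Response to a spike

Define
$$f(t)=e_n^Te^{-At}e_n,\qquad W(t)=\int_0^t(2f(s)-1)\,ds,\qquad f_\infty(t)=J_1(2t)/t,$$
where $J_1$ is the Bessel function.

**Lemma 2.** Let $N\ge5$. Suppose that $2/3\le a<1$, or that $0<a<1$ and $N$ exceeds a suitable $N_0(a)$. Then $W$ attains its maximum $\kappa$ over $[0,\infty)$ at a single point $t_*\in[1,1.13)$. Moreover, $f(t_*)=1/2$, $f'(t_*)<0$, and
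$$W(s)-W(t)<\kappa\qquad\text{for }0<t\le s.\tag6$$

We call such pairs $(N,a)$ *admissible*.

*Proof.* For $v=(i\omega+A)^{-1}e_n$ we have $\operatorname{Re}v_n=a|v_1|^2=a/|\det(i\omega+A)|^2$. Fourier inversion therefore gives, for $t\geq0$,
$$f(t)=\int\cos\omega t\,d\sigma,\qquad d\sigma=\frac a\pi\,\frac{d\omega}{U_n^2+a^2U_{n-1}^2}.$$
Here $U_l$ is the polynomial in $\omega=2\cos\theta$ equal to $\sin((l+1)\theta)/\sin\theta$. The distribution $\sigma$ has mass 1, second moment $-(A^2)_{nn}=1$, and fourth moment $(A^4)_{nn}=2$. Hence
$$1-\frac{t^2}2\le f\le1-\frac{t^2}2+\frac{t^4}{12},\qquad f'\le-t+\frac{t^3}3 .\tag7$$
Put $t_\pm=(3\pm\sqrt3)^{1/2}$. By (7), $f$ first equals $1/2$ at some $t_*\in[1,t_-]$, with $f'(t_*)<0$, and $f<1/2$ on $(t_*,t_+)$. Also $\kappa:=W(t_*)\ge W(1)\ge2/3$. It remains to control $t\ge t_+$.

*The case $a\ge2/3$.* Along $v=e^{-At}e_n$,
$$\frac d{dt}|v|^2=-2av_1^2,\qquad\frac d{dt}\Big(\sum_{l<n}v_lv_{l+1}+\frac a2v_1^2\Big)=v_n^2-(1+a^2)v_1^2 .$$
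Integration gives $\int_0^\infty f^2=(1+a^2)/(2a)\le13/12$. By (7), $\int_0^{\sqrt2}f^2\ge8\sqrt2/15>3/4$. Since $2f-1\le f^2$, the function $W$ gains less than $1/3$ on any subinterval of $[t_+,\infty)$. On the other hand,
$$\kappa-W(t_+)\ge-\int_{t_-}^{t_+}\Big(1-t^2+\frac{t^4}6\Big)dt=-\Big[t\Big(\frac45-\frac{2t^2}{15}\Big)\Big]_{t_-}^{t_+}>0.34 .$$
Thus $t_*$ is the unique maximizer. Inequality (6) follows for $t\le t_*$ from $W(t)>0$, and for $t\ge t_*$ from $1/3<\kappa$.

*The case of large $N$.* We show that $f\to f_\infty$ uniformly in $t\geq0$. On $|\omega|<2$ we have $d\sigma=D(\theta,N\theta)\,d\theta$, where
$$D(\theta,\psi)=\frac{(2a/\pi)\sin^3\theta}{\sin^2\psi+a^2\sin^2(\psi-\theta)}=\sum_lD_l(\theta)e^{il\psi}.$$
The mean $D_0=(2/\pi)\sin^2\theta$ has mass 1, and $\int_0^\pi D_0\cos(2t\cos\theta)\,d\theta=f_\infty(t)$.

Insert a smooth cutoff $0\le\varphi\le1$ supported in $(0,\pi)$. Then $\sum_l\|\varphi D_l\|_{C^1}<\infty$. The terms with $l\ne0$ have phases $lN\theta\pm2t\cos\theta$. For $t\le N/4$, integration by parts bounds their sum by $O(1/N)$. For $t\ge N/4$, the third derivative of each phase has modulus at least a constant times $N$, and van der Corput's lemma [9] gives $O(N^{-1/3})$.

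Taking $t=0$ shows that the mass of $\sigma$ missed by the cutoff tends to $\int(1-\varphi)D_0$, which can be made arbitrarily small. This proves the convergence. Since $|J_1|\le2^{-1/2}$, we obtain $f<1/2$ on $[t_+,\infty)$ for large $N$. Then $W$ decreases after $t_*$, and the lemma follows. ∎

### C. Resonances between the modes

Call the mode $j$ *resonant* if
$$\nu-\nu'=l\omega_j\tag8$$
for an integer $l\neq0$ and two frequencies $\nu,\nu'\in\{\pm\omega_k:k\ne j\}$.

**Lemma 3.** No two distinct $\omega_j$ have a rational ratio, and (8) forces $l=\pm1$. If $3\nmid N$, no mode is resonant. If $3\mid N$, every $j\ne N/3$ is resonant, and $j=N/3$ is resonant exactly when $5\mid N$.

*Proof.* We use Theorem 7 of Conway and Jones [10]; related classifications for Fermi–Pasta–Ulam chains appear in [11]. Take at most three distinct rational multiples of $\pi$ in $(0,\pi/2)$. Suppose that a nontrivial rational combination of their cosines is rational, and that no proper subset has this property. The theorem states that the relation is then proportional to one of
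$$\cos\tfrac\pi3=\tfrac12,\qquad\cos\tfrac\pi5-\cos\tfrac{2\pi}5=\tfrac12,$$
$$\cos\phi=\cos(\tfrac\pi3-\phi)+\cos(\tfrac\pi3+\phi),\qquad0<\phi<\tfrac\pi6,\tag9$$
or to one of three further three-term relations with value $1/2$.

Consequently no combination of two cosines vanishes. A vanishing combination of three is proportional to (9) or, if it is not minimal, to
$$\cos\tfrac\pi5=\cos\tfrac\pi3+\cos\tfrac{2\pi}5 .\tag{10}$$
All coefficients are $\pm1$. For angles that are multiples of $\pi/N$, relation (9) requires $3\mid N$, and (10) occurs exactly when $15\mid N$. If $3\mid N$, every angle $j\pi/N\neq\pi/3$ belongs to a relation (9), because $\pi/6$ does not occur for odd $N$. The angle $\pi/3$ belongs only to (10). ∎

## IV. DYNAMICS IN PHASE SPACE

### A. Coexisting attractors for arbitrary odd $N$

Fix the ratio $g=ac/\beta=abd^2/\varepsilon>1$ of the gain to the damping by the trigger. Define $R\in(0,1)$ by
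$$g=\frac2{\chi(1+\chi)},\qquad\chi=\sqrt{1-R^2}.\tag{11}$$
Let $\Gamma_j$ be the orbit of $\dot u=Ju$ in the $j$th mode plane on which $y=R\cos\omega_jt$.

**Theorem 1.** Let $N\ge3$ be odd and $g>1$. There are $a_0,c_0>0$ and neighborhoods $\mathcal U_j$ of $\Gamma_j$ with the following property. For $0<a<a_0$, $c>c_0$, and $\beta=ac/g$, system (1) has exactly one nonempty compact invariant set with $u\in\mathcal U_j$. This set is a hyperbolic periodic orbit. The number of these $(N-1)/2$ orbits that are attracting is
$$\begin{cases}(N-1)/2,&3\nmid N,\\ 1,&3\mid N,\ 5\nmid N,\\ 0,&15\mid N.\end{cases}$$

*Proof.* Set $z=(a/g)\zeta$ and $\delta=1/c$. Then
$$\dot u=Ju+a\,(u_1e_1-\zeta e_n/g),\qquad\delta\dot\zeta=1-\zeta(1-y).$$
Near $\Gamma_j$ we have $y<1$, so the second equation is uniformly contracting. Fenichel's theorem [12] gives an attracting, locally invariant manifold $\zeta=1/(1-y)+O(\delta)$. It is $C^3$ in $(u,a,\delta)$ and contains every bounded complete orbit with $u$ near $\Gamma_j$. We work on this manifold.

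Let $Y_\nu$ be the contribution to $y$ of the eigenline of $J$ with eigenvalue $i\nu$. Take the section $Y_{\omega_j}=\rho/2>0$, with coordinates $\rho$ and $Y=(Y_\nu)_{\nu\ne\pm\omega_j}$. With $T=2\pi/\omega_j$, the return map is
$$P=L\circ(\mathrm{id}+aTX),\qquad L=\operatorname{diag}(1,e^{i\nu T}),$$
where $X$ is $C^1$ in the coordinates and in $(a,\delta)$.

At $a=\delta=0$ and $Y=0$, both $X$ and $DX$ are given by averaging the perturbation over one period in the rotating frame. The change of the return time does not contribute, since $\sin\theta/(1-\rho\cos\theta)$ has mean zero. The mean of $\cos\theta/(1-\rho\cos\theta)$ is $\rho/[\chi_\rho(1+\chi_\rho)]$, where $\chi_\rho=\sqrt{1-\rho^2}$. The radial component of $X$ is therefore
$$\gamma_j\rho\Big[1-\frac2{g\chi_\rho(1+\chi_\rho)}\Big].$$
It vanishes at $\rho=R$ with negative derivative. By Lemma 3, no $e^{i\nu T}$ equals 1. The implicit function theorem gives a fixed point with $Y=O(a)$ and $\rho=R+O(a+\delta)$.

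A linear change of coordinates $1+O(a)$ removes, to first order in $a$, the entries of $DP$ between different eigenspaces of $L$. Thus $DP=L(1+aT(B+o(1)))$ at the fixed point, with $B$ block diagonal.

Let $G_l$ be the mean of $\cos l\theta/(1-R\cos\theta)^2$. Integration by parts and (11) give $G_0-G_2=g$. Hence
$$G_0=\frac1{\chi^3},\qquad G_1=\frac R{\chi^3},\qquad G_2=\frac{(1-\chi)(1+2\chi)}{(1+\chi)\chi^3}.$$
Since $(1+\chi)^3-(1-\chi)(1+2\chi)^2=3\chi^2+5\chi^3$, we have $G_1>G_2>0$.

The gain term contributes $\gamma_\nu$ to $B_{\nu\nu}$, and its off-diagonal entries average to zero. The trigger contributes $-\gamma_\nu G_{|l|}/g$ to $B_{\nu\nu'}$ when $\nu-\nu'=l\omega_j$. By Lemma 3, a class of frequencies modulo $\omega_j$ has at most two members. The transverse blocks of $B$ are therefore
$$-\frac{\gamma_\nu G_2}g\qquad\text{or}\qquad-\frac1g\begin{pmatrix}\gamma_\nu G_2&\gamma_\nu G_1\\ \gamma_{\nu'}G_1&\gamma_{\nu'}G_2\end{pmatrix}.$$
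The first is negative. The second has negative determinant, so it has one eigenvalue of each sign. The orbit is thus hyperbolic, and it attracts exactly when $j$ is not resonant. Lemma 3 gives the count.

For uniqueness, choose block by block an $L$-invariant quadratic form whose derivative along $B$ is positive definite. Evaluate it on the displacement $\xi$ from the fixed point. In a neighborhood independent of $a$ and $c$, each iteration increases it by at least $\text{const}\cdot a|\xi|^2$. On a complete orbit in that neighborhood, $\xi$ must then tend to zero in both time directions. The form is therefore constant, and $\xi=0$. ∎

For $N=9$, for example, $\omega_1=\omega_2+\omega_4$. Only the cycle with $\omega_3=1$ is stable, and no attractor lies near the other three.

### B. Maximal hyperchaos

**Theorem 2.** Let $(N,a)$ be admissible, and let $\kappa$ be as in Lemma 2. For all sufficiently large $c$ and $\beta=e^{-c\kappa}$, system (1) has a compact hyperbolic set $\Lambda$ that is a suspension of the full shift on two symbols. Every measure on $\Lambda$ has $N-2$ positive exponents and a Kaplan–Yorke dimension in $(N-1,N)$. The same holds in a neighborhood of each of these parameter points.

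The mechanism is Shilnikov's spiraling near a saddle focus [13]. We realize it in a singular limit, an approach used for three-dimensional flows in [14]. Below, $C$ denotes constants that depend only on $N$ and $a$.

*Proof. Step 1: the limiting map.* Put $p=2e_n$ and $Q=1-2e_ne_n^T$. Define
$$W_v(t)=\int_0^t\big[(e^{-As}v)_n-1\big]ds,\qquad\Phi(v)=\max_{t\ge0}W_v(t).$$
Then $W_p=W$, and $W_v-W=O(|v-p|)$ in $C^2[0,\infty)$. By Lemma 2, $\Phi$ is smooth near $p$, with $\Phi(p)=\kappa$ and
$$D\Phi(v)Av=v_n-1,\qquad \ell(\xi):=D\Phi(p)\xi=\int_0^{t_*}(e^{-As}\xi)_n\,ds .$$
If $v$ is near $p$ and $\Phi(v)=\kappa$, then
$$\Phi(e^{-At}v)=\max_{s\ge t}W_v(s)-W_v(t)<\kappa\qquad(t>0).\tag{12}$$
For $t\le1/2$ this follows from $W_v(t)>0$. For $t\ge1/2$ it follows from (6), which has a uniform margin there because $\Phi$ vanishes near the origin.

Let $\tau(\xi)$ be the first time at which $\Phi(e^{A\tau}\xi)=\kappa$, and set
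$$P_\infty(\xi)=Q(v-p),\qquad v=e^{A\tau(\xi)}\xi .$$
This map describes linear growth followed by a spike that reverses the sign of $y-1$. We use it only where $v$ is near $p$. There it is smooth by (12) and transversality, and
$$DP_\infty=Z(v)e^{A\tau},\qquad Z(v)=Q\Big(1-\frac{Av\,D\Phi(v)}{v_n-1}\Big).\tag{13}$$
Its image lies in the hypersurface $\mathcal M=\{\xi:\Phi(p+Q\xi)=\kappa\}$ through the origin.

*Step 2: two expanding branches.* Given $\xi'$ in a small closed disk $\mathcal D\subset\mathcal M$ about $0$, put $v=p+Q\xi'$. We seek $\tau$ with $e^{-A\tau}v\in\mathcal M$. Let $s_m=r_m+i\Omega$ be the slowest eigenvalue and $\phi$ its eigenvector. As $\tau\to\infty$,
$$e^{r_m\tau}\big[\Phi(p+Qe^{-A\tau}v)-\kappa\big]=2\operatorname{Re}\big[\alpha(v)\,\ell(Q\phi)\,e^{-i\Omega\tau}\big]+o(1)\tag{14}$$
in $C^1$ with respect to $(\tau,v)$. Here $\alpha(v)$ is the coefficient of $\phi$ in $v$.

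The vector $e_n$ is cyclic for $A$, so $\alpha(p)\ne0$. Also $\phi_n\ne0$, and
$$\ell(Q\phi)=\phi_n\int_0^{t_*}\big(e^{-s_mt}-2f(t)\big)dt .$$
This integral has nonzero imaginary part, because $0<\Omega\le\|J\|<2$ and $t_*<1.13$.

So (14) has simple zeros $\tau$, asymptotically spaced by $\pi/\Omega$, with bounded derivatives in $v$. For large $T$, choose two consecutive branches $\tau_0(v),\tau_1(v)\in[T,T+C]$. The maps $h_i(\xi')=e^{-A\tau_i(v)}v$ send $\mathcal D$ into itself, and
$$|h_i|+\|Dh_i\|\le Ce^{-r_mT}.$$
By (12), $\tau(h_i(\xi'))=\tau_i(v)$ and $P_\infty\circ h_i=\mathrm{id}$. In particular, the two images are disjoint.

Each sequence $(i_j)\in\{0,1\}^{\mathbb Z}$ now determines one orbit $\xi_j=h_{i_j}(\xi_{j+1})$ of $P_\infty$. These orbits fill a Cantor set $\Lambda_\infty$. Along them,
$$\mathbb R^n=\ker DP_\infty\oplus T\mathcal M .$$
The kernel is a line. The second summand has dimension $N-2$ and is expanded by at least $C^{-1}e^{r_mT}$.

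*Step 3: finite $c$.* Fix a large $T$ and put $z_c=e^{-\sqrt c}$. Let $P_c$ be the return map of (1) on the section $\{z=z_c,\ y<1/2\}$. The Appendix proves that, on a fixed neighborhood of $\Lambda_\infty$,
$$P_c\to P_\infty\ \text{ in }C^1\quad\text{as }c\to\infty,\tag{15}$$
and that the return time converges to $\tau$.

By the splitting above, the operator $(\eta_j)\mapsto(\eta_{j+1}-DP_\infty(\xi_j)\eta_j)$ is invertible on bounded sequences, uniformly in the symbols. The contraction principle continues each orbit to a unique nearby orbit of $P_c$, continuously in the symbols. Since $P_c$ is injective and the branches are disjoint, this coding is a conjugacy to the full shift.

Narrow cones about the two summands persist. The resulting set is therefore hyperbolic, with $N-2$ unstable directions, still expanded by at least $C^{-1}e^{r_mT}$. Its suspension is $\Lambda$.

The integral of $|y|$ over one return is at most $C$, so $\langle y\rangle=O(1/T)$. By (3), the sum of all exponents is negative for large $c$. The sum of the first $N-1$ is positive, which gives the stated dimension. All the conditions used are open in the parameters. ∎

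## V. PROPERTIES UNDER VARIATION OF THE DIMENSION $N$

### A. The scaling function

**Theorem 3.** Let $(N,a)$ be admissible, with $a$ outside a countable set that does not depend on $N$. For any $\eta>0$ and all sufficiently large $c$, the set $\Lambda$ can be chosen so that all its measures satisfy
$$|\lambda_i-r_{\lceil i/2\rceil}|<\eta,\qquad i=1,\dots,N-2 .$$
For fixed $a$ and $\eta=N^{-2}$, this gives
$$N\lambda_i=F_a(i/N)+O(1/N)$$
uniformly in $i\le N-2$, with $F_a$ given by (4).

*Proof.* By (13), $Z:=Z(p)=1-2e_ne_n^T-2Ae_n\ell$. Let $\Pi_k$ be the spectral projection of $A$ onto its first $k$ pairs, for $1\le k<m$. The determinant of $\Pi_kZ$ on the range of $\Pi_k$ is
$$\Delta_k=\det\begin{pmatrix}1-2e_n^T\Pi_ke_n&-2e_n^T\Pi_kAe_n\\-2\ell(\Pi_ke_n)&1-2\ell(\Pi_kAe_n)\end{pmatrix}.$$
The eigenvalues of $A$ and the first root $t_*$ of $f=1/2$ are simple for all $a\in[0,1)$. Hence $\Delta_k$ is analytic in $a$ on that interval.

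At $a=0$, $\Pi_k$ projects orthogonally onto a proper subset $\mathcal S$ of the modes, and $e_n^T\Pi_kJe_n=0$. The equation $f(t_*)=1/2$ reads $4\sum_j\gamma_j(1-\cos\omega_jt_*)=1$. Therefore
$$\Delta_k(0)=\Big(1-4\sum_{j\in\mathcal S}\gamma_j\Big)\cdot4\sum_{j\notin\mathcal S}\gamma_j(1-\cos\omega_jt_*).$$
The second factor is positive. If the first vanished, then $N/2=\sum_{j\in\mathcal S}(4-\omega_j^2)$ would be an algebraic integer, which is impossible for odd $N$. Thus $\Delta_k$ has isolated zeros. We exclude these values of $a$ for all $k$ and $N$.

Along an orbit, $DP_c=Z_je^{A\tau_j}$ with $\tau_j=T+O(1)$. Taking first $T$ and then $c$ large makes every $Z_j$ as close to $Z$ as desired. The matrices
$$e^{-2(r_1+\dots+r_k)\tau_j}\,{\textstyle\bigwedge^{2k}}DP_c$$
are then close to $\bigwedge^{2k}(Z\Pi_k)$. This matrix has rank one and the nonzero eigenvalue $\Delta_k$. Nearby matrices preserve a cone about its range, so a product of $l$ of them has norm between $C^{-l}$ and $C^l$. Dividing by the elapsed time gives
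$$\lambda_1+\dots+\lambda_{2k}=2(r_1+\dots+r_k)+O(1/T),\qquad k<m .$$
The norm of $\bigwedge^{2k-1}DP_c$ gives
$$\lambda_1+\dots+\lambda_{2k-1}\le2(r_1+\dots+r_{k-1})+r_k+O(1/T),\qquad k\le m .$$
Hence $\lambda_{2k-1}\le r_k+O(1/T)$. For $k<m$ we also have $\lambda_{2k-1}+\lambda_{2k}=2r_k+O(1/T)$ and $\lambda_{2k}\le\lambda_{2k-1}$. Both exponents therefore equal $r_k+O(1/T)$. For $k=m$, the expansion bound in Theorem 2 gives $\lambda_{N-2}\ge r_m-O(1/T)$.

Now take $T$ large and apply Lemma 1. ∎

### B. An entropy bound independent of $N$

The last result needs no limit of the parameters. In particular, it applies to those of [4].

**Theorem 4.** For all $a,c,\beta>0$ and all odd $N\geq3$, every measure satisfies
$$\sum_{\lambda_i>0}\lambda_i\le H_*:=a+\frac c{2a}\big(1+a+\|f_\infty\|_1\big),\qquad\sum_i|\lambda_i|\le2H_*+c .$$
Here $\|f_\infty\|_1=\int_0^\infty|J_1(s)|\,ds/s$ is a finite absolute constant. The metric entropy of every measure and the topological entropy of every compact invariant set are at most $H_*$.

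*Proof.* In the tangent dynamics, use the variable $v=\delta z/\sqrt{cz}$. By Section II, this does not change the exponents. The equations become
$$\dot{\delta u}=A\,\delta u-\sqrt{cz}\,v\,e_n,\qquad\dot v=\sqrt{cz}\,\delta y+\Big[\frac c2(y-1)-\frac\beta{2z}\Big]v .$$
The symmetric part of this system is diagonal. Its only nonzero entries are $a$ and the bracket. The trace formula for the growth of volumes [15] gives
$$\sum_{\lambda_i>0}\lambda_i\le a+\frac c2\langle|y|\rangle .\tag{16}$$

It remains to bound $\langle|y|\rangle$ independently of $N$. Define $K\psi(t)=\int_0^\infty f_\infty(s)\psi(t-s)\,ds$. The Laplace transform of $f_\infty$ is $q(s)=(\sqrt{s^2+4}-s)/2$. It satisfies $q^2+sq=1$ and $|q(i\omega)|\le1$. Consequently $K^2\psi+K\dot\psi=\psi$ whenever $\psi$ and $\dot\psi$ are bounded. Acting on observables along the flow, $K$ has norm at most $\|f_\infty\|_1$ on $L^1$ of the measure. By the spectral theorem, it has norm at most 1 on $L^2$.

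Put $u_0=au_1$ and $u_{n+1}=z$, so that $\dot u_l=u_{l-1}-u_{l+1}$ for $1\le l\le n$. Then
$$K(u_{l-1}+Ku_l)=K\dot u_l+K^2u_l+Ku_{l+1}=u_l+Ku_{l+1}.$$
Iterating along the chain yields
$$y+Kz=K^n(a+K)u_1 .$$
The length of the chain enters only through a power of an $L^2$ contraction. By (2),
$$\langle|y|\rangle\le\|f_\infty\|_1\langle z\rangle+(1+a)\langle u_1^2\rangle^{1/2}\le\frac{\|f_\infty\|_1+1+a}a .$$
With (16), this proves the first bound. The second follows from $\sum_i\lambda_i\ge a-c$, by (2) and (3). Ruelle's inequality [16] bounds the metric entropy by the sum of the positive exponents. The variational principle then bounds the topological entropy. ∎

In particular, $\lambda_k\le H_*/k$ for every $k$, on every attractor.

## VI. DISCUSSION AND CONCLUSION

For weak coupling, the scheme of one attractor per oscillator holds exactly when $N=3$ or $3\nmid N$. The dimensions $5$, $7$, and $61$, whose phase-space dynamics was examined in [4], all belong to this class. In the other odd dimensions, resonant triples destabilize all single-mode cycles, or all but one.

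The GRS attains the maximal number of positive exponents in every odd dimension $N\ge5$. On the sets constructed here, the resemblance between exponents and linear growth rates observed in [4] becomes an asymptotic equality, with the explicit profile (4). At fixed parameters the entropy stays bounded as $N$ grows, so the chaos of the GRS is never extensive.

Several questions remain open. We have not shown that an attractor carries $N-2$ positive exponents, or that one choice of $b,d,\varepsilon$ gives hyperchaos for all $N$. We have no positive lower bound on the entropy that is uniform in $N$. The constant $H_*$ is also much larger than the bound $a$, which is stated in [4] without derivation and is not proved here.

## APPENDIX: CONVERGENCE OF THE RETURN MAP

We prove (15). The values of $N$, $a$, and $T$ are fixed. All estimates are uniform for $\xi$ in a small compact neighborhood of $\Lambda_\infty$. Write $\tau=\tau(\xi)$ and $v=e^{A\tau}\xi$.

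*The quiet stage.* Start at $(u,z)=(\xi,z_c)$, and consider times $t\le\tau+1$ up to which $z\le z_c$. Then $u=e^{At}\xi+O(z_c)$. For $w=c^{-1}\ln z$, the variational equations are
$$\dot{\delta w}=-(\beta/z)\,\delta w+\delta y,\qquad\dot{\delta u}=A\,\delta u-cz\,\delta w\,e_n,\qquad\delta w(0)=0 .$$
Hence $|\delta w|\le\int_0^t|\delta y|$ and $\delta u=(e^{At}+O(cz_c))\,\delta\xi$. With $I(s,t)=\int_s^t(y-1)$, we have exactly
$$z(t)=z_ce^{cI(0,t)}+\int_0^te^{c[I(s,t)-\kappa]}\,ds,\tag{A1}$$
and $I(s,t)=W_v(\tau-s)-W_v(\tau-t)+O(z_c)$.

Beyond a time independent of $T$, we have $W_v'<-1/2$. For large $T$, therefore, $I(0,t)$ is negative and bounded away from zero on $[1,\tau+1]$. Also $y<1/2$ on $[0,1]$, so $z$ falls below $z_c$ and stays there on that interval.

Fix a small $\eta>0$. By (12) and (A1), $z$ is exponentially small in $c$ on $[1,\tau-\eta]$. Since $\Phi(e^{A\eta}v)>\kappa$, formula (A1) is incompatible with $z\le z_c$ up to time $\tau+\eta$. Thus $z$ returns to $z_c$ at a time $\tau_c\to\tau$.

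Differentiating (A1) shows that $\delta w(\tau_c)$ is a weighted mean of $\delta I(s,\tau_c)$, with weights proportional to the terms of (A1). These weights concentrate at the unique maximizer of $W_v(\tau-s)$. Therefore
$$\delta w(\tau_c)\to D\Phi(v)e^{A\tau}\delta\xi,\qquad\dot w(\tau_c)=y-1+\frac\beta{cz_c}\to v_n-1 .$$
It follows that $D\tau_c\to D\tau$. Since also $\dot u(\tau_c)\to Av$, the map $\xi\mapsto u(\tau_c)$ converges in $C^1$ to $\xi\mapsto v$.

*The spike.* Introduce $(\varrho,\psi)$ by
$$y-1=-\varrho\tanh\psi,\qquad z=\frac{c\varrho^2}{2\cosh^2\psi}.$$
Then $\varrho^2=(y-1)^2+2z/c$, and (1) gives
$$\dot\varrho=-u_{n-1}\tanh\psi+\frac\beta{c\varrho},\qquad\dot\psi=\frac{c\varrho}2-\frac{u_{n-1}}\varrho-\frac{\beta\sinh\psi\cosh\psi}{c\varrho^2}.$$
At entry, $\varrho$ is near 1. The region $z\ge z_c$ is
$$|\psi|\le\psi_c(\varrho)=\operatorname{arcosh}\big(\varrho\sqrt{c/(2z_c)}\big).$$
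Here $\psi_c=O(\sqrt c)$ and $\psi_c'=O(1)$. In this region, the terms containing $\beta$ and their derivatives are exponentially small in $c$.

Use $\psi$ as the independent variable, and let $\Xi=(u_1,\dots,u_{n-1},\varrho)$. Then $d\Xi/d\psi$ and its derivative with respect to $\Xi$ are $O(1/c)$, on an interval of length $O(\sqrt c)$. By Gronwall's inequality, the passage from $\psi=-\psi_c$ to $\psi=\psi_c$ acts on $\Xi$ as $\mathrm{id}+O(c^{-1/2})$ in $C^1$. The dependence of the endpoints on $\varrho$ contributes only $O(1/c)$. The passage takes time $O(c^{-1/2})$.

Finally, $y-1$ equals $+\sqrt{\varrho^2-2z_c/c}$ at entry and $-\sqrt{\varrho^2-2z_c/c}$ at exit. The spike map thus converges in $C^1$ to $v\mapsto v-2(v_n-1)e_n=Q(v-p)$. Composing the two stages proves (15). ∎
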